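\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\norm}[1]{\lVert #1\rVert^2}
\newcommand{\xic}{\xi_{\mathrm{can}}}
\newcommand{\xis}{\xi_{\mathrm{std}}}

\begin{document}

\title[Surgeries, ribbon concordance and torus knots]{Surgeries, ribbon concordance and characterizing slopes for torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McCoy proved that every slope $p/q\geq\frac{43}{4}(rs-r-s)$ is characterizing for the torus knot $T_{r,s}$, and Ni lowered this bound to $2(r-1)(s-1)+4$. We show that, for $s>r>1$, every slope $p/q>rs+r-1$ is characterizing. This is optimal for each $r\geq 3$, since $rs+r-1$ is not characterizing when $s=4r-1$. We also find all non-integer non-characterizing slopes greater than $rs$. The main step is to prove that $T_{r,s}$ is determined by its Alexander polynomial together with any one surgery of slope greater than $rs$.
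\end{abstract}
\maketitle

\section{Introduction}
Floer homology can often show that two knots with a common surgery have the same Alexander polynomial. It is usually much harder to show that the knots themselves agree. We prove that they do when one of them is a torus knot and the slope exceeds its cabling slope. Throughout, $s>r>1$ are coprime, $T_{r,s}$ is the positive torus knot, and $\cong$ denotes orientation-preserving homeomorphism.

\begin{thm}\label{thm:rigid}
Let $p/q>rs$ and suppose that $S^3_{p/q}(K)\cong S^3_{p/q}(T_{r,s})$. If $g(K)=g(T_{r,s})$, then $K$ is a torus knot or a cable of a torus knot. If $\Delta_K=\Delta_{T_{r,s}}$, then $K=T_{r,s}$.
\end{thm}

The proof finds a holomorphic sphere in a symplectic filling of $S^3$ built from the surgery. This sphere provides a ribbon concordance, inside the surgered manifold, from a standard curve to the core of the surgery.

The hypothesis on the Alexander polynomial is usually automatic. Let $h$ be the last term greater than one in the sequence $s,r,\dots,1$ produced by the Euclidean algorithm, so that $2\leq h\leq r$.

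\begin{thm}\label{thm:alex}
If $p>rs+\min\{h,r-1\}$ is an integer and $S^3_p(K)\cong S^3_p(T_{r,s})$, then $\Delta_K=\Delta_{T_{r,s}}$.
\end{thm}

McCoy \cite{McC21} obtained this conclusion for slopes at least $4g(T_{r,s})+4$, and remarked that his method works down to $rs+2r-2$.

Our motivation comes from \emph{characterizing slopes}, those $p/q$ for which the oriented manifold $S^3_{p/q}(K)$ determines $K$ among all knots in $S^3$. Ni and Zhang \cite{NZ14} showed that every slope $p/q\geq\frac{30}{67}(r^2-1)(s^2-1)$ is characterizing for $T_{r,s}$, and McCoy \cite{McC21} improved this to $p/q\geq\frac{43}{4}(rs-r-s)$. The best general bound known to us is the following.

\begin{thm}[Ni, \cite{Ni20}]
Every slope $p/q\geq 4g(T_{r,s})+4=2(r-1)(s-1)+4$ is characterizing for $T_{r,s}$.
\end{thm}

Some individual smaller slopes are treated in \cite{Ni20} and in recent work of Guo \cite{Guo26}. Ni excludes hyperbolic knots by using essential laminations, which rule out Seifert fibred $L$-space surgeries of slope at least $4g(K)$. Theorem~\ref{thm:rigid} has no such restriction, and it leads to the optimal bound.

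\begin{thm}\label{thm:main}
For $s>r>1$, every slope
\[\frac pq>rs+r-1\]
is characterizing for $T_{r,s}$. For every $r\geq3$ and $s=4r-1$, the slope $rs+r-1$ is not characterizing for $T_{r,s}$.
\end{thm}

Ni's bound exceeds this one by $(r-2)(s-3)+1$, so it is about twice as large when $r$ is large. The first assertion follows from a finer statement.

\begin{thm}\label{thm:fine}
Let $p/q>rs$.
\begin{enumerate}
\item[(i)] If $q=1$ and $p>rs+\min\{h,r-1\}$, then $p$ is characterizing for $T_{r,s}$.
\item[(ii)] If $q\geq2$, then $p/q$ fails to be characterizing for $T_{r,s}$ if and only if
\begin{equation}\label{eq:exception}
r>q,\qquad s=\frac{rq^3-1}{q^2-1}\qquad\text{and}\qquad p=\frac{r^2q^4-1}{q^2-1}.
\end{equation}
In this case exactly one other knot has the same $p/q$-surgery.
\end{enumerate}
\end{thm}

The examples in (ii) are McCoy's, and (ii) proves his conjecture \cite[Conjecture~1.4]{McC20} for all slopes greater than $rs$. Above $rs$, the only slopes that we do not decide in general are the integers $rs+1,\dots,rs+\min\{h,r-1\}$. We prove nothing about slopes $p/q\leq rs$.

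\subsection*{Sources of the method}
The contact structure that we place on the surgery was studied by Hedden and Plamenevskaya \cite{HP13}, who suggested that it could shed light on lens space surgeries. Our cobordism is a version of Gay's handle attachment \cite{Gay02}. Mark and Tosun \cite{MT23} have related fillings of positive contact surgeries to symplectic discs, which is the closest earlier work to Section~\ref{sec:rigid}. The use of exceptional spheres follows McDuff \cite{McD90} and Lisca \cite{Lis08}. The final step is Gordon's argument on ribbon concordance \cite{Gor81}, which Baker \cite{Bak16} applied to tight fibred knots. Section~\ref{sec:alex} refines McCoy's lattice argument \cite{McC21}.

\section{Symplectic fillings and ribbon concordance}\label{sec:rigid}
This section contains the proof of Theorem~\ref{thm:rigid}. Put $T=T_{r,s}$ and $g=g(T)$. Fix $p/q>rs$, put $Y=S^3_{p/q}(T)$, and write
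\[p/q=[a_0,\dots,a_l]^-=a_0-1/[a_1,\dots,a_l]^-,\qquad a_j\geq2.\]
Recall that a knot $K$ with a positive $L$-space surgery is fibred \cite{Ni07} and satisfies $\tau(K)=g(K)=\deg\Delta_K$ \cite{OS05}. Its open book supports the tight contact structure $\xis$ on $S^3$ \cite{Hed10}.

\subsection{A plumbing bounded by $Y$}\label{sec:plumb}
The curve $x^r=y^s$ meets the boundary of a ball $B\subset\C^2$ in $T$. In its minimal normal crossing resolution, the exceptional curves form a chain. The only $(-1)$-curve $S_0$ is an interior member of the chain and meets the strict transform, which is a disc $C_0$.

The meridians of $S_0$ and $C_0$ have slopes $rs/1$ and $1/0$ on the boundary of a neighbourhood of $T$. Blowing up the intersection of two curves creates a curve whose meridian is the sum of theirs. We blow up double points between $S_0$ and $C_0$, as few times as possible, until we obtain a curve $E_T$ whose meridian has slope $p/q$. In the resulting manifold $\widetilde B$, the total transform is
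\[\Gamma\cup E_T\cup C_l\cup\dots\cup C_1\cup C_0.\]
Here $E_T,C_l,\dots,C_0$ is a chain with $C_j^2=-a_j$, where $C_0^2$ is measured against the Seifert framing. The remainder $\Gamma$ is a tree of spheres $S_v$ with $S_v^2=-b_v\leq-2$. It is linear if $p-qrs=1$, and is otherwise star-shaped with centre $S_0$ and three legs.

Since $\Gamma$ is negative-definite, it contracts to a normal surface singularity. Embed this singularity in some $\C^n$, and let $f$ be the pull-back of the squared distance from the singular point. For small $\delta$, the set $X=\{f\leq\delta\}$ is the plumbing on $\Gamma$, and on $X\setminus\Gamma$ the function $f$ is strictly plurisubharmonic and has no critical points. The boundary $\partial X$ is the exterior of $T$ filled along the meridian of $E_T$, so $\partial X\cong Y$. Its complex tangencies form a tight contact structure $\xic$. Only $S_0$ can be a bad vertex of $\Gamma$, so $X$ is sharp and $Y$ is an $L$-space \cite{OS03a}.

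The invariant $d_3$ of a contact structure on a rational homology sphere is $\frac14(c_1^2-2\chi-3\operatorname{sign})$, computed on any almost complex filling \cite{Gom98}.

\begin{lem}\label{lem:canonical}
If $\xi$ is a tight contact structure on $Y$ with $d_3(\xi)=d_3(\xic)$, then $\xi$ and $\xic$ are contactomorphic, possibly reversing co-orientation.
\end{lem}
\begin{proof}
For each vector $\mathbf r=(\mathbf r_v)$ with $|\mathbf r_v|\leq b_v-2$ and $\mathbf r_v\equiv b_v\bmod2$, choose a Legendrian realization of the plumbing diagram with these rotation numbers. It defines a Stein structure on $X$ with $\langle c_1,S_v\rangle=\mathbf r_v$. Every tight contact structure on $Y$ is isotopic to the boundary of exactly one of these. This is due to Giroux and Honda for lens spaces \cite{Gir00,Hon00}, to Wu when the central weight is at most $-3$ \cite{Wu06}, and to Ghiggini for $L$-spaces with central weight $-2$ \cite[Theorem~1.3]{Ghi08}.

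Let $Q$ be the intersection matrix of $\Gamma$. As $\Gamma$ is connected and negative-definite, every entry of $Q^{-1}$ is negative. Hence $c_1^2=\mathbf r^TQ^{-1}\mathbf r$ is minimal precisely for $\mathbf r=\pm(2-b_v)$. By adjunction, the complex structure on $X$ has $\langle c_1,S_v\rangle=2-b_v$, so $d_3(\xic)$ is this minimal value of $d_3$. Thus $\xi$ and $\xic$ both correspond to one of these two vectors. We may choose the two Legendrian links to be interchanged by the contactomorphism $(x,y,z)\mapsto(x,-y,-z)$, and the lemma follows.
\end{proof}

\subsection{A symplectic cobordism}
Until the proof of Theorem~\ref{thm:rigid}, let $K$ be a knot with $S^3_{p/q}(K)\cong Y$ and $g(K)=g$. Let $M$ be its exterior and $K^*\subset Y$ the core of the surgery.

We call a level set of a function $\psi$ \emph{$J$-convex} if $-d(d\psi\circ J)$ is positive on its complex tangencies. Suppose that $\omega=d\lambda$ is symplectic and that $\psi$ has positive derivative along the Liouville vector field. We say that an $\omega$-compatible $J$ is \emph{adapted} if it preserves $\ker\lambda\cap\ker d\psi$. In that case $-d\psi\circ J$ restricts to a positive multiple of $\lambda$ on each level set, so the level sets are $J$-convex. Adapted structures are the sections of a bundle with contractible fibres, so they extend from closed subsets.

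The Thurston--Winkelnkemper construction gives a contact form $\alpha$ on $M$ such that $d\alpha$ is positive on the pages and
\[\alpha=u\,d\theta+d\phi\]
on a collar of $\partial M$. Here $\theta$ is the longitudinal angle, $\phi$ is the meridional angle, the pages are the level sets of $\phi$, and $u>0$ increases towards $\partial M$. Give $(0,\infty)\times M$ the Liouville form $\lambda=t\alpha$. Over the collar we have
\begin{equation}\label{eq:liouville}
\lambda=\mu_1\,d\theta+\mu_2\,d\phi,
\end{equation}
where the moment map $\mu=(tu,t)$ fills out a wedge in the open first quadrant.

We extend this torus-invariant region. Define
\[\nu_0=(0,1),\qquad\nu_1=(1,a_0),\qquad\nu_{j+1}=a_j\nu_j-\nu_{j-1}\quad(1\leq j\leq l),\]
so that $\nu_{l+1}=(q,p)$. Choose an unbounded convex polygon
\[\Pi=\{\mu : \ell_j(\mu)\geq0\text{ for }0\leq j\leq l+1\},\qquad\ell_j(\mu)=\langle\mu,\nu_j\rangle+\kappa_j,\]
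with one edge for each $j$, where $\kappa_{l+1}=0$ and $\kappa_j>0$ for $j\leq l$. Starting from the origin, its boundary runs along the ray $R$ through $(p,-q)$, turns left $l+1$ times, and ends in a horizontal half-line. Let $P$ be the smooth toric K\"ahler surface with moment polygon $\Pi$. For $j\leq l$, let $C_j$ be the curve over the edge $\ell_j=0$, and put $C=\bigcup_jC_j$. Then $C_0$ is a plane, and $C_1,\dots,C_l$ are spheres with $C_j^2=-a_j$. These spheres are the only closed holomorphic curves in $P$.

Let $\mathcal S$ be the sector that starts with the wedge and extends clockwise to $R$. We glue the part of $P$ over $\mathcal S\setminus\{0\}$ to $(0,\infty)\times M$ along the wedge, and call the resulting symplectic manifold $(\widehat H,\omega)$. Formula \eqref{eq:liouville} extends $\lambda$ to $\widehat H\setminus C$, and the Liouville flow is radial over $\mathcal S$. The circles in the direction $q\partial_\theta+p\partial_\phi$ collapse over $R$. Hence the space of flow lines is $Y$, with $R$ corresponding to $K^*$. It inherits a contact structure $\xi$.

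\begin{lem}\label{lem:tight}
The contact structure $\xi$ is tight.
\end{lem}
\begin{proof}
A contact form for $\xi$ is given by $\alpha$ on $M$ and by \eqref{eq:liouville} along an arc that crosses the rays of $\mathcal S$ clockwise. After rescaling, we may assume that $\mu_1$ is positive and strictly increasing along the arc. The form is then positive on $K^*$ and its derivative is positive on the pages. So $\xi$ is the contact structure supported by the rational open book with binding $K^*$, in the sense of \cite{BEV12}. Hedden and Plamenevskaya \cite{HP13} show that this structure has non-zero contact invariant whenever the open book of $K$ does and $p/q\geq2g(K)$. Both conditions hold, since $K$ supports $\xis$ and $rs>2g$.
\end{proof}

By Guillemin's formula \cite{Gui94}, the holomorphic coordinates on the open orbit of $P$ are $w=e^{y_1+i\theta}$ and $z=e^{y_2+i\phi}$, where $y$ is the gradient of $\frac12\sum\ell_j\log\ell_j$. Up to a constant, the Legendre transform of this function is
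\[\psi_P=\frac12\sum_{j=0}^{l+1}\langle\mu,\nu_j\rangle-\frac12\sum_{j=0}^{l}\kappa_j\log\frac{\ell_j}{\kappa_j}.\]
It is a strictly convex function of $y$ with gradient $\mu$, so $\lambda=-d\psi_P\circ J$. It vanishes at $\mu=0$ and tends to infinity along $C$ and as $|\mu|\to\infty$. Its radial derivative is $\frac12\sum\langle\mu,\nu_j\rangle^2/\ell_j>0$.

Interpolating between $t$ and $\psi_P$ over the collar, with a cut-off function of $u$, gives a function $\psi\colon\widehat H\setminus C\to(0,\infty)$ that increases from $0$ to $\infty$ along every flow line. Thus $\psi$ is a proper submersion with fibre $Y$. Let $J$ be an almost complex structure on $\widehat H$ that is adapted on $\widehat H\setminus C$ and is the toric complex structure beyond the collar.

Next we cut off $\widehat H$ along a convex copy of $S^3$. Beyond the collar, the level set $\{\psi=2\}$ is described by a strictly convex arc in the $y$-plane with outward normal $\mu$. Follow this arc until $\mu_2=0$, and then continue along the half-line on which $|w|$ is constant and $|z|\to0$. On this half-line we have $\mu_2<0$ and $\psi>2$. Perturb the resulting convex curve, away from the collar, so that it has positive curvature and is given by $|w|^2+\varepsilon|z|^2=\mathrm{const}$ for small $|z|$. Together with the part of $\{\psi=2\}$ over $M$, it defines a closed $J$-convex hypersurface $\Sigma$.

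The meridians of $K$ collapse at $z=0$, so $\Sigma=S^3$ and $\Sigma\cap C=\Sigma\cap C_0=K$. On the new part of $\Sigma$ the complex tangencies are $\ker(n_1d\theta+n_2d\phi)$, where the normal $(n_1,n_2)$ to the curve turns clockwise until it reaches $(1,0)$. As in Lemma~\ref{lem:tight}, the complex tangencies are therefore supported by the open book of $K$. So they form the contact structure $\xis$.

Let $H$ be the compact region between $\{\psi=1\}$ and $\Sigma$. From now on we truncate $C_0$ to the disc $C_0\cap H$ when working in $H$. The moment polygon shows that $H$ is a regular neighbourhood of $\Sigma\cup C$. The function $z$ vanishes to order one along $C_0$ and to order $a_0$ along the next toric curve, and $\phi=\mathrm{const}$ is the Seifert framing. Hence $C_0^2=-a_0$ with respect to that framing.

\begin{lem}\label{lem:d3}
We have $d_3(\xi)=d_3(\xic)$.
\end{lem}
\begin{proof}
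We compare the almost complex cobordism $H$ from $(Y,\xi)$ to $(S^3,\xis)$ with the cobordism $\widetilde B\setminus\operatorname{int}X$ from $(Y,\xic)$ to $(S^3,\xis)$. Both have Euler characteristic $l+1$. In both, the rational second homology has a basis $\widehat F,C_1,\dots,C_l$, where $\widehat F$ is the disc $C_0$ capped off with a Seifert surface. These classes form a chain with squares $-a_0,\dots,-a_l$. In both cases $\partial C_0$ is the binding of a genus $g$ open book for $\xis$, so it has self-linking number $2g-1$. Adjunction gives
\[\langle c_1,\widehat F\rangle=1-a_0+(2g-1)\qquad\text{and}\qquad\langle c_1,C_j\rangle=2-a_j\quad(j\geq1).\]
The two cobordisms thus have the same value of $c_1^2-2\chi-3\operatorname{sign}$, and so they change $d_3$ by the same amount.
\end{proof}

\subsection{An exceptional sphere}
By Lemmas~\ref{lem:canonical}, \ref{lem:tight} and~\ref{lem:d3}, we may identify $(Y,\xi)$ with $(\partial X,\xic)$, after conjugating the complex structure on $X$ if necessary.

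Choose a divisor supported on $\Gamma$ that has positive degree on every $S_v$. Its line bundle has a curvature form $\eta$ that is positive near $\Gamma$ and zero near $\partial X$. For small $\varepsilon>0$, the form $-d(df\circ J)+\varepsilon\eta$ is K\"ahler and makes $X$ a strong filling of $\xic$. After scaling it down, we can glue $X$ to $\widehat H$ along a hypersurface in $\{\psi<1\}$ transverse to the Liouville flow, discarding the part of $\widehat H$ below that hypersurface. Call the result $\widehat Z$, and let $Z\subset\widehat Z$ be the compact domain bounded by $\Sigma$.

We modify $\psi$ on $\{\psi<1\}$ so that it is a small multiple of $f$ on $X$ and still increases along the flow outside $X$. We take $J$ to be the complex structure on $X$ and to be adapted in the intermediate region. Then:
\begin{enumerate}
\item[(a)] $\Gamma$ and $C$ are $J$-holomorphic, and $\partial Z$ is $J$-convex;
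\item[(b)] $\psi\colon\widehat Z\setminus(\Gamma\cup C)\to(0,\infty)$ is a proper submersion with fibre $Y$ and $J$-convex level sets.
\end{enumerate}
Finally, we perturb $J$ generically in $Z$, outside a small neighbourhood of $\Gamma\cup C\cup\partial Z$. Convexity is an open condition, so (a) and (b) persist. By the maximum principle, no closed $J$-curve in $Z$ enters a collar of $\partial Z$. So every closed irreducible $J$-curve other than the $S_v$ and $C_1,\dots,C_l$ passes through the region of perturbation. In particular, all other simple $J$-spheres are regular.

The manifold $Z$ is a weak filling of $(S^3,\xis)$. By the theorem of Eliashberg and McDuff \cite{Eli90,McD90}, it is a blow-up of the $4$-ball. Thus $H_2(Z)$ has a basis $e_1,\dots,e_N$ represented by disjoint symplectic $(-1)$-spheres, and is negative-definite. The Euler characteristic gives $N=b_2(X)+l+1$.

\begin{lem}\label{lem:basis}
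Besides the $S_v$ and $C_1,\dots,C_l$, there is exactly one simple $J$-sphere $E$ in $Z$. It is embedded, and these $N$ spheres form a basis of $H_2(Z)$.
\end{lem}
\begin{proof}
For any tame almost complex structure, the class of a symplectic $(-1)$-sphere is represented by a union of holomorphic spheres, possibly with multiplicities (see \cite[Lemma~3.1]{McD90} or \cite[Chapter~5]{Wen18}). The proof deforms the almost complex structure and applies Gromov compactness. It applies to $Z$ because the deformation can be fixed near the $J$-convex boundary. Therefore the simple $J$-spheres generate $H_2(Z)$.

They are also linearly independent. Any relation can be written as $\sum x_iA_i=\sum x_j'A_j'$, with positive coefficients and no sphere on both sides. By positivity of intersections this class has non-negative square, so it is zero. As every sphere has positive area, both sums are empty.

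So there are exactly $N$ simple spheres, and just one of them, $E$, is not on our list. Since $E$ is regular, its index $2\langle c_1,E\rangle-2$ is non-negative. The adjunction inequality gives $E^2\geq\langle c_1,E\rangle-2\geq-1$. As $E^2<0$, equality holds and $E$ is embedded.
\end{proof}

\begin{lem}\label{lem:pattern}
The sphere $E$ meets each of $\Gamma$ and $C$ transversally in a single point, and its intersection with $C$ lies on $C_l$.
\end{lem}
\begin{proof}
By positivity of intersections, it is enough to compute intersection numbers.

A class $A=\sum x_ie_i$ of positive area has some $x_i>0$. Therefore
\[A^2-\langle c_1,A\rangle=-\sum x_i(x_i+1)\leq-2.\]
For $A=E+\sum_vS_v$, the left-hand side is $-4+2E\cdot\Gamma$, because $\Gamma$ is a tree of embedded spheres. So $E\cdot\Gamma\leq1$. If $E\cdot\Gamma$ were zero, then Lemma~\ref{lem:basis} would make $H_2(X)$ an orthogonal summand of the unimodular lattice $H_2(Z)$. This is impossible, as $|H_1(Y)|=p>1$.

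Now put $m_{l+1}=0$, $m_l=1$ and $m_{j-1}=a_jm_j-m_{j+1}$ for $1\leq j\leq l$. Then $m_j\geq2$ for $j<l$. The homomorphism
\[\varphi\colon H_2(Z)\to\Z,\qquad\varphi(A)=\sum_{j=0}^lm_j\,A\cdot C_j,\]
vanishes on the $S_v$ and on $C_1,\dots,C_l$. Since $Z\setminus C$ retracts onto the simply connected manifold $X$, a small disc normal to $C_l$ closes up in $Z\setminus C$ to give a class $A$ with $\varphi(A)=1$. Lemma~\ref{lem:basis} now forces $\varphi(E)=\pm1$. Each $E\cdot C_j$ is non-negative, so $E\cdot C_l=1$ and $E\cdot C_j=0$ for $j<l$.
\end{proof}

\subsection{Ribbon concordance}
A smooth concordance in $Y\times[0,1]$ is \emph{ribbon} if the projection to $[0,1]$ restricts to a Morse function on it with no interior local maxima.

\begin{prop}\label{prop:ribbon}
There is a ribbon concordance from $L\subset Y\times\{0\}$ to $K^*\subset Y\times\{1\}$, where $L\subset\partial X$ is the meridian of one of the spheres $S_v$.
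\end{prop}
\begin{proof}
For small $\varepsilon$, use (b) to identify $\psi^{-1}[\varepsilon,1/\varepsilon]$ with $Y\times[0,1]$. By Lemma~\ref{lem:pattern}, the intersection of $E$ with this region is an annulus $A$, obtained from $E$ by deleting two small discs. Its lower boundary is a meridian of the sphere $S_v$ met by $E$.

To identify the upper boundary, take toric coordinates $(z_1,z_2)$ in which $C_l=\{z_1=0\}$ and the curve over $R$ lies in $\{z_2=0\}$. This chart contains the point $E\cap C_l$. In it, $\psi$ is the sum of $-\kappa_l\log|z_1|$ and a smooth function. So a high level set of $\psi$ meets $\{|z_2|\leq\mathrm{const}\}$ in a solid torus with core $K^*=\{z_2=0\}$. Near $C_l$, the curve $E$ is the graph of a function of $z_1$. It therefore meets this solid torus in a one-strand braid, which is isotopic to $K^*$.

The level sets of $\psi$ are $J$-convex, so $e^{c\psi}$ is strictly plurisubharmonic on $Y\times[0,1]$ for large $c$. Its restriction to the holomorphic curve $A$ is strictly subharmonic. After a $C^2$-small perturbation of $A$, this restriction is Morse and still strictly subharmonic. It then has no interior local maxima.
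\end{proof}

The next lemma adapts \cite[Lemma~3.4]{Gor81} to our setting.

\begin{lem}\label{lem:gordon}
If there is a ribbon concordance from a knot $L\subset Y\times\{0\}$ to $K^*\subset Y\times\{1\}$, then the exterior $M_0$ of $L$ is homeomorphic to $M$.
\end{lem}
\begin{proof}
The exterior $V$ of the concordance is a homology cobordism from $M_0$ to $M$ that is a product along the boundary tori. It is built from $M_0\times[0,1]$ using only $1$- and $2$-handles. For any such cobordism, the fundamental group of the lower end injects and that of the upper end surjects (\cite[Lemma~3.1]{Gor81}; see \cite{DLVW22} for the general case).

Fill $V$ along the meridian of $K$. The result is a cobordism of the same kind, from a Dehn filling of $M_0$ to $S^3$. That filling is therefore simply connected, and so is $S^3$ by the Poincar\'e conjecture. Thus $M_0$ is the exterior of a knot $K_0\subset S^3$ that is concordant to $K$ in a homology cobordism, and $S^3_{p/q}(K_0)\cong Y$. Such a concordance preserves $\tau$ \cite[Theorem~1.1]{OS03b}. Since $Y$ is an $L$-space, $K_0$ is fibred of genus $\tau(K_0)=\tau(K)=g$.

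Pass to infinite cyclic covers. The chain complex of $(\widetilde V,\widetilde M_0)$ is given by a square matrix over $\Z[t^{\pm1}]$, mapping degree two to degree one. This matrix is invertible at $t=1$, so $H_2(\widetilde V,\widetilde M_0)=0$. Consequently $H_2(\widetilde V)=0$, and $H_1(\widetilde V)$ contains $H_1(\widetilde M_0)=\Z^{2g}$. The surjection $\Z^{2g}=H_1(\widetilde M)\to H_1(\widetilde V)$ must then be an isomorphism.

By Stallings' theorem \cite{Sta65}, the map $\pi_1(\widetilde M)\to\pi_1(\widetilde V)$ is an isomorphism modulo each term of the lower central series. It is injective, because the free group $\pi_1(\widetilde M)$ is residually nilpotent. Hence $\pi_1(M)\to\pi_1(V)$ is an isomorphism. We obtain an injection $\pi_1(M_0)\to\pi_1(M)$ that is an isomorphism on peripheral subgroups. By Waldhausen's theorem \cite{Wal68}, it is induced by a covering map. This covering has degree one on the boundary, so it is a homeomorphism.
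\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Suppose that $g(K)=g$. By Proposition~\ref{prop:ribbon} and Lemma~\ref{lem:gordon}, $M$ is the exterior in $\partial X$ of a meridian of some $S_v$. Such a curve is a fibre of a Seifert fibration of $Y$ or a cable of an exceptional fibre. So $M$ is Seifert fibred, or is the union of a Seifert fibred space and a cable space. It follows that $K$ is a torus knot or a cable of a torus knot.

Now suppose that $\Delta_K=\Delta_T$. Then $g(K)=g$, so the first part applies. If $K$ is a torus knot, then it is positive, because it has a positive $L$-space surgery, and its Alexander polynomial shows that $K=T$.

It remains to exclude the case where $K$ is the $(a,b)$-cable of a non-trivial torus knot $T_{m,n}$, with winding number $a\geq2$. Since $Y$ is irreducible and atoroidal, \cite[Corollary~7.3]{Gor83} gives
\[p=qab\pm1\qquad\text{and}\qquad Y\cong S^3_{p/(qa^2)}(T_{m,n}).\]
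As $p/q>rs$, we have $ab\geq rs$. Every root of $\Delta_K(t)=\Delta_{T_{a,b}}(t)\Delta_{T_{m,n}}(t^a)$ is an $rs$-th root of unity. The second factor shows that $amn$ divides $rs$, and so $b\geq|mn|>1$. The first factor then shows that $ab$ divides $rs$. Hence $ab=rs$, $p=qrs+1$, and $mn$ divides $b$.

In particular, $Y$ is a lens space. By Moser's classification \cite{Mos71},
\[\pm1=p-qa^2mn=qa(b-amn)+1.\]
This is impossible, since $|mn|\geq6$ and $b-amn$ is a multiple of $mn$, which is non-zero because $a$ and $b$ are coprime.
\end{proof}

\section{The Alexander polynomial}\label{sec:alex}
We now prove Theorem~\ref{thm:alex}. In this section the slope is an integer $p=rs+k$ with $k\geq1$. We need the following part of Greene's changemaker theorem.

\begin{thm}[Greene, \cite{Gre15}; see also {\cite[Section~3]{McC21}}]\label{thm:greene}
Suppose that $p>0$ and that $S^3_p(K)$ is an $L$-space bounding a simply connected, sharp, negative-definite $4$-manifold $X$. Put $N=b_2(X)+1$. Then there is $\sigma'\in\Z^N$ with $\norm{\sigma'}=p$ such that $-Q_X\cong(\sigma')^\perp$ and the torsion coefficients of $K$ satisfy
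\[8t_i(K)=\min\{\norm c-N : c\in(2\Z+1)^N,\ c\cdot\sigma'\equiv2i-p\bmod2p\}\]
for $|i|\leq p/2$.
\end{thm}

The remaining torsion coefficients vanish, since $p\geq2g(K)-1$. So $\Delta_K$ depends only on $\sigma'$ up to signed permutations of the coordinates.

\subsection{The lattice of the plumbing}
Write the Euclidean algorithm as
\[r_0=s,\qquad r_1=r,\qquad r_{j-1}=h_jr_j+r_{j+1},\qquad r_d=1,\qquad r_{d+1}=0.\]
Then $h=r_{d-1}=h_d$. The multiplicities of the curve $x^r=y^s$ at the points blown up in Section~\ref{sec:plumb} form the vector
\[\sigma=(\underbrace{r_1,\dots,r_1}_{h_1},\dots,\underbrace{r_d,\dots,r_d}_{h_d},\underbrace{1,\dots,1}_{k})\in\Z^N.\]
These are the intersection numbers of $C_0$ with the standard basis of $H_2(\widetilde B)$. The $S_v$ and $E_T$ form another basis, with $S_v\cdot C_0=0$ and $E_T\cdot C_0=1$. Hence $-Q_X\cong\sigma^\perp$. Since $h_ir_i^2=r_{i-1}r_i-r_ir_{i+1}$, we have
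\begin{equation}\label{eq:telescope}
k+\sum_{i>j}h_ir_i^2=k+r_jr_{j+1}.
\end{equation}
In particular, $\norm\sigma=p$.

\subsection{Uniqueness of the embedding}
\begin{lem}\label{lem:lattice}
Suppose that $k>\min\{h,r-1\}$. If $\sigma'\in\Z^N$ satisfies $\norm{\sigma'}=p$ and $(\sigma')^\perp\cong\sigma^\perp$, then $\sigma'$ is a signed permutation of $\sigma$.
\end{lem}
\begin{proof}
Write $\sigma=(\rho,\mathbf1)\in\Z^t\oplus\Z^m$, where $\rho$ consists of the entries greater than one and $\mathbf 1$ has $m=h+k$ entries. Thus
\[\sigma^\perp=\{(x,y):\mathbf1\cdot y=-\rho\cdot x\}.\]
Let $\iota\colon\sigma^\perp\to(\sigma')^\perp$ be an isometry. No entry of $\sigma$ is zero, so neither lattice contains a unit vector.

Two vectors of norm two in $(\sigma')^\perp$ with the same support therefore agree up to sign. Apply this to the images of the differences of consecutive basis vectors of $\Z^m$. These form a chain, and so, after a signed permutation, we may assume that $\iota(0,y)=(0,y)$ whenever $\mathbf1\cdot y=0$.

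Pairing with these vectors shows that the second component of $\iota(x,y)$ differs from $y$ by a multiple of $\mathbf1$. As $x$ ranges over all of $\Z^t$, there are a vector $\gamma\in\Z^t$ and an integer matrix $A$ such that
\[\iota(x,y)=\bigl(Ax,\;y+(\gamma\cdot x)\mathbf1\bigr).\]
Since $\iota$ preserves norms,
\begin{equation}\label{eq:norm}
\norm{Ax}=\norm x+2(\gamma\cdot x)(\rho\cdot x)-m(\gamma\cdot x)^2.
\end{equation}
The matrix $A$ is non-singular. Otherwise $\sigma'$ would lie in $\Z^t\oplus0$, and $(\sigma')^\perp$ would contain a unit vector.

If $\gamma=0$, then $A$ is orthogonal. So $\iota$ extends to an automorphism of $\Z^N$, and we are done.

Suppose that $\gamma\neq0$. Let $I$ be the set of indices at which $\gamma$ vanishes, and put $D=\sum_{n\in I}\rho_n^2$. Let $f_1,\dots,f_t$ be the standard basis of $\Z^t$. For $i\notin I$, we apply \eqref{eq:norm} to $x=f_i-\gamma_i\sum_{n\in I}\rho_nf_n$ and obtain
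\[1\leq\norm{Ax}=1+2\gamma_i\rho_i-\gamma_i^2(D+m).\]
Therefore
\begin{equation}\label{eq:key}
\gamma_i>0\qquad\text{and}\qquad\gamma_i(D+m)\leq2\rho_i\qquad\text{for all }i\notin I.
\end{equation}
Choose $i\notin I$ with $\rho_i$ as small as possible, say $\rho_i=r_j$. Every entry of $\sigma$ smaller than $r_j$ contributes its square to $D+m$. So \eqref{eq:telescope} and \eqref{eq:key} give
\[k+r_jr_{j+1}\leq D+m\leq2r_j.\]
It follows that $r_{j+1}=1$ and $k\leq r_j=h$.

By our hypothesis on $k$, this is possible only if $k=h=r$. In that case every entry of $\rho$ equals $r$ and $m=2r$. Then \eqref{eq:key} shows that $D=0$ and that every entry of $\gamma$ equals one. So $\rho=r\gamma$, and $A$ is orthogonal by \eqref{eq:norm}. The image of $\iota$ is orthogonal to $(A\rho,-\mathbf1)$, because
\[\rho\cdot x-\mathbf1\cdot y-m(\gamma\cdot x)=2\rho\cdot x-2r(\gamma\cdot x)=0.\]
Hence $\sigma'=\pm(A\rho,-\mathbf1)$, which is a signed permutation of $\sigma$.
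\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alex}]
Apply Theorem~\ref{thm:greene} to $K$ and to $T_{r,s}$, using the plumbing $X$. By Lemma~\ref{lem:lattice}, both of the resulting vectors are signed permutations of $\sigma$. So the two Alexander polynomials agree.
\end{proof}

\section{Characterizing slopes}
It remains to deduce Theorems~\ref{thm:main} and~\ref{thm:fine}. For non-integer slopes, the following result takes the place of Theorem~\ref{thm:alex}.

\begin{thm}[Issa and McCoy, {\cite[Theorem~1.4]{IM18}}]\label{thm:IM}
Let $p/q>0$ with $q\geq2$. Suppose that $S^3_{p/q}(K)$ has three exceptional fibres and bounds a negative-definite star-shaped plumbing with all weights at most $-2$. Then there is a knot $K'$, either a torus knot or a cable of a torus knot, with $S^3_{p/q}(K')\cong S^3_{p/q}(K)$ and $\Delta_{K'}=\Delta_K$.
\end{thm}

The possibilities for $K'$ are also known.

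\begin{prop}[McCoy, {\cite[Proposition~1.5 and Lemma~4.2]{McC20}}]\label{prop:mccoy}
Let $q\geq2$. No other torus knot has the same $p/q$-surgery as $T_{r,s}$. A cable of a non-trivial torus knot does so if and only if
\[s=\frac{rq^3\pm1}{q^2-1},\qquad p=\frac{r^2q^4-1}{q^2-1},\qquad q=\lfloor s/r\rfloor\qquad\text{and}\qquad r>q.\]
It is then the $\bigl(q,\frac{q^2r^2-1}{q^2-1}\bigr)$-cable of $T_{r,(rq\pm1)/(q^2-1)}$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:fine}]
Part (i) follows from Theorems~\ref{thm:rigid} and~\ref{thm:alex}.

For (ii), note that the slope in Proposition~\ref{prop:mccoy} exceeds $rs$ precisely when the sign is negative. In that case put $k=(rq-1)/(q^2-1)$. Then
\[p-qrs=k,\qquad s=rq+k\qquad\text{and}\qquad0<k<r,\]
so the condition $q=\lfloor s/r\rfloor$ is automatic. Thus, for $p/q>rs$, such a cable exists exactly when \eqref{eq:exception} holds. It is the $(q,k(rq+1))$-cable of $T_{r,k}$. Twice its genus is
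\[q(r-1)(k-1)+(q-1)\bigl(k(rq+1)-1\bigr)=(r-1)(s-1),\]
since the two sides differ by $r\bigl((q^2-1)k-(rq-1)\bigr)=0$.

Now let $S^3_{p/q}(K)\cong S^3_{p/q}(T_{r,s})$, with $p/q>rs$ and $q\geq2$. If this manifold is a lens space, then $K$ is a torus knot by the cyclic surgery theorem \cite{CGLS87}, and we put $K'=K$. Otherwise we take $K'$ from Theorem~\ref{thm:IM}, which applies by Section~\ref{sec:plumb}.

By Proposition~\ref{prop:mccoy}, $K'$ is either $T_{r,s}$ or the cable above. In both cases $g(K)=g(K')=g(T_{r,s})$, as these are $L$-space knots and $\Delta_K=\Delta_{K'}$. So Theorem~\ref{thm:rigid} shows that $K$ is itself a torus knot or a cable of a torus knot. Applying Proposition~\ref{prop:mccoy} to $K$, we conclude that either $K=T_{r,s}$, or \eqref{eq:exception} holds and $K$ is that cable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every integer greater than $rs+r-1$ is characterizing by Theorem~\ref{thm:fine}(i). By Theorem~\ref{thm:fine}(ii), a non-characterizing slope $p/q>rs$ with $q\geq2$ satisfies
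\[\frac pq-rs=\frac{rq-1}{q(q^2-1)}<\frac r3<r-1.\]
This proves the first assertion.

For the second, we use a cable, as in the examples of \cite{NZ14,McC20}. Let $r\geq3$, $s=4r-1$ and $p=rs+r-1=4r^2-1$. Let $K$ be the $(2,2r^2-1)$-cable of the non-trivial torus knot $T_{r-1,r}$. Since $p=2(2r^2-1)+1$, we have
\[S^3_p(K)\cong S^3_{p/4}(T_{r-1,r})\]
by \cite[Corollary~7.3]{Gor83}. With a fixed orientation convention, $S^3_{p/q}(T_{m,n})$ is the Seifert fibred space with unnormalized invariants
\[\frac\beta m,\qquad\frac{\beta'}n,\qquad\frac q{p-qmn},\]
where $\beta n+\beta'm=1$ \cite{Mos71}. For both $S^3_{p/4}(T_{r-1,r})$ and $S^3_p(T_{r,4r-1})$ these invariants are, in some order,
\[-\frac1r,\qquad\frac1{r-1},\qquad\frac4{4r-1}.\]
Hence $S^3_p(K)\cong S^3_p(T_{r,s})$. As $K$ is a satellite knot, it is not $T_{r,s}$.
\end{proof}

\begin{rem}
Theorem~\ref{thm:rigid} also applies to the lens space slope $rs+1$. Greene \cite{Gre13} shows that a knot with a positive integer lens space surgery has the same surgery and the same Alexander polynomial as some Berge knot. It follows that $rs+1$ is characterizing for $T_{r,s}$ if and only if no other Berge knot has the same $(rs+1)$-surgery.
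\end{rem}

\begin{thebibliography}{DLVW22}

\bibitem[Bak16]{Bak16} K.~L. Baker. A note on the concordance of fibered knots. {\em J. Topol.}, 9:1--4, 2016.

\bibitem[BEV12]{BEV12} K.~L. Baker, J.~B. Etnyre, and J.~Van Horn-Morris. Cabling, contact structures and mapping class monoids. {\em J. Differential Geom.}, 90:1--80, 2012.

\bibitem[CGLS87]{CGLS87} M.~Culler, C.~McA. Gordon, J.~Luecke, and P.~B. Shalen. Dehn surgery on knots. {\em Ann. of Math. (2)}, 125:237--300, 1987.

\bibitem[DLVW22]{DLVW22} A.~Daemi, T.~Lidman, D.~S. Vela-Vick, and C.-M.~M. Wong. Ribbon homology cobordisms. {\em Adv. Math.}, 408:108580, 2022.

\bibitem[Eli90]{Eli90} Y.~Eliashberg. Filling by holomorphic discs and its applications. In {\em Geometry of low-dimensional manifolds, 2}, pages 45--67. Cambridge Univ. Press, 1990.

\bibitem[Gay02]{Gay02} D.~T. Gay. Symplectic 2-handles and transverse links. {\em Trans. Amer. Math. Soc.}, 354:1027--1047, 2002.

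\bibitem[Ghi08]{Ghi08} P.~Ghiggini. On tight contact structures with negative maximal twisting number on small Seifert manifolds. {\em Algebr. Geom. Topol.}, 8:381--396, 2008.

\bibitem[Gir00]{Gir00} E.~Giroux. Structures de contact en dimension trois et bifurcations des feuilletages de surfaces. {\em Invent. Math.}, 141:615--689, 2000.

\bibitem[Gom98]{Gom98} R.~E. Gompf. Handlebody construction of Stein surfaces. {\em Ann. of Math. (2)}, 148:619--693, 1998.

\bibitem[Gor81]{Gor81} C.~McA. Gordon. Ribbon concordance of knots in the 3-sphere. {\em Math. Ann.}, 257:157--170, 1981.

\bibitem[Gor83]{Gor83} C.~McA. Gordon. Dehn surgery and satellite knots. {\em Trans. Amer. Math. Soc.}, 275:687--708, 1983.

\bibitem[Gre13]{Gre13} J.~E. Greene. The lens space realization problem. {\em Ann. of Math. (2)}, 177:449--511, 2013.

\bibitem[Gre15]{Gre15} J.~E. Greene. L-space surgeries, genus bounds, and the cabling conjecture. {\em J. Differential Geom.}, 100:491--506, 2015.

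\bibitem[Gui94]{Gui94} V.~Guillemin. Kaehler structures on toric varieties. {\em J. Differential Geom.}, 40:285--309, 1994.

\bibitem[Guo26]{Guo26} Q.~Guo. Lens space surgeries and the Bleiler--Litherland conjecture. arXiv:2609.31757, 2026.

\bibitem[Hed10]{Hed10} M.~Hedden. Notions of positivity and the Ozsv\'ath--Szab\'o concordance invariant. {\em J. Knot Theory Ramifications}, 19:617--629, 2010.

\bibitem[HP13]{HP13} M.~Hedden and O.~Plamenevskaya. Dehn surgery, rational open books and knot Floer homology. {\em Algebr. Geom. Topol.}, 13:1815--1856, 2013.

\bibitem[Hon00]{Hon00} K.~Honda. On the classification of tight contact structures I. {\em Geom. Topol.}, 4:309--368, 2000.

\bibitem[IM18]{IM18} A.~Issa and D.~McCoy. The realization problem for non-integer Seifert fibered surgeries. arXiv:1810.01563, 2018.

\bibitem[Lis08]{Lis08} P.~Lisca. On symplectic fillings of lens spaces. {\em Trans. Amer. Math. Soc.}, 360:765--799, 2008.

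\bibitem[MT23]{MT23} T.~Mark and B.~Tosun. Fillable contact structures from positive surgery. arXiv:2301.10122, 2023.

\bibitem[McC20]{McC20} D.~McCoy. Non-integer characterizing slopes for torus knots. {\em Comm. Anal. Geom.}, 28:1647--1682, 2020.

\bibitem[McC21]{McC21} D.~McCoy. Surgeries, sharp 4-manifolds and the Alexander polynomial. {\em Algebr. Geom. Topol.}, 21, 2021. arXiv:1412.0572.

\bibitem[McD90]{McD90} D.~McDuff. The structure of rational and ruled symplectic 4-manifolds. {\em J. Amer. Math. Soc.}, 3:679--712, 1990.

\bibitem[Mos71]{Mos71} L.~Moser. Elementary surgery along a torus knot. {\em Pacific J. Math.}, 38:737--745, 1971.

\bibitem[Ni07]{Ni07} Y.~Ni. Knot Floer homology detects fibred knots. {\em Invent. Math.}, 170:577--608, 2007.

\bibitem[Ni20]{Ni20} Y.~Ni. Exceptional surgeries on hyperbolic fibered knots. arXiv:2007.11774, 2020.

\bibitem[NZ14]{NZ14} Y.~Ni and X.~Zhang. Characterizing slopes for torus knots. {\em Algebr. Geom. Topol.}, 14:1249--1274, 2014.

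\bibitem[OS03a]{OS03a} P.~Ozsv\'ath and Z.~Szab\'o. On the Floer homology of plumbed three-manifolds. {\em Geom. Topol.}, 7:185--224, 2003.

\bibitem[OS03b]{OS03b} P.~Ozsv\'ath and Z.~Szab\'o. Knot Floer homology and the four-ball genus. {\em Geom. Topol.}, 7:615--639, 2003.

\bibitem[OS05]{OS05} P.~Ozsv\'ath and Z.~Szab\'o. On knot Floer homology and lens space surgeries. {\em Topology}, 44:1281--1300, 2005.

\bibitem[Sta65]{Sta65} J.~Stallings. Homology and central series of groups. {\em J. Algebra}, 2:170--181, 1965.

\bibitem[Wal68]{Wal68} F.~Waldhausen. On irreducible 3-manifolds which are sufficiently large. {\em Ann. of Math. (2)}, 87:56--88, 1968.

\bibitem[Wen18]{Wen18} C.~Wendl. {\em Holomorphic curves in low dimensions}. Lecture Notes in Math. 2216. Springer, 2018.

\bibitem[Wu06]{Wu06} H.~Wu. Legendrian vertical circles in small Seifert spaces. {\em Commun. Contemp. Math.}, 8:219--246, 2006.

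\end{thebibliography}
\end{document}
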